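\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathscr F}
\newcommand{\T}{\mathscr T}
\newcommand{\Y}{\mathscr Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\HL}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dom}{\mathsf D}
\newcommand{\Xp}{X_{1-\frac1p,p}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Maximal regularity with noise of arbitrary size]{A characterisation of maximal $L^p$-regularity for stochastic evolution equations with noise of arbitrary size}
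\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the stochastic evolution equation
$$dU(t)+AU(t)\,dt=f(t)\,dt+[BU(t)+g(t)]\,dW(t)$$
has maximal $L^p$-regularity. Here $A$ has a bounded $H^\infty$-calculus of angle less than $\frac12\pi$ on a closed subspace of $L^q$, $2\le q\le p<\infty$, and $B$ is an arbitrary bounded operator from $\Dom(A)$ to $\gamma(H,\Dom(A^{1/2}))$. No smallness, coercivity or commutation is assumed. Maximal $L^p$-regularity holds if and only if, for some $\lambda>1$, the equation with $\lambda B$ in place of $B$ is solvable in $L^p(\Dom(A))$ for $f=0$ and every \emph{constant} $g$. An equivalent condition is a square function estimate for the stochastic flow. It follows that the admissible exponents $p\ge q$ form an interval $[q,p_*)$, and that, for a deterministic spectral radius $\rho(A,B)$, the condition $\rho<1$ is necessary and the condition $\rho\sqrt{p-1}<1$ is sufficient. Both bounds are optimal.

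As applications we prove Krylov's $L^p(L^q)$-estimate for sub-Laplacians on stratified groups under the classical parabolicity condition, and we find, for even $p$, the exact amount of gradient noise admitted by the Dirichlet problem on a half-line.
\end{abstract}

\subjclass[2020]{Primary 60H15; Secondary 35B65, 35H20, 42B25, 47A60, 47D06}
\keywords{Stochastic maximal regularity, gradient noise, square function, Wiener chaos, hypercontractivity}

\maketitle

\section{Introduction}

Nonlinear parabolic problems are usually approached through a linear estimate in which no derivatives are lost. For the equation $u'+Au=f$ it is known exactly when such an estimate holds. In a Hilbert space the condition is analyticity of the semigroup \cite{dS}, and in a UMD space it is $R$-analyticity \cite{We}. The stochastic counterpart of this equation is
\begin{equation}\label{eq:SE}
dU(t)+AU(t)\,dt=f(t)\,dt+[BU(t)+g(t)]\,dW(t),\qquad U(0)=u_0,
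\end{equation}
where $W$ is a cylindrical Brownian motion in a Hilbert space $H$ and $B$ maps $\Dom(A)$ boundedly into $\gamma(H,\Dom(A^{1/2}))$. The term $BU\,dW$ scales like $AU\,dt$; gradient noise in a second order equation is the basic example. Maximal $L^p$-regularity of the pair $(A,B)$ is the standing assumption of the modern theory of nonlinear parabolic SPDEs \cite{AV25}.

For scalar second order equations on $\R^d$, Krylov \cite{Kr99,Kr00} proved maximal regularity in $L^p(L^q)$, $2\le q\le p$, under the classical parabolicity condition. Van Neerven, Veraar and Weis \cite{NVW12a} showed that for $B=0$ a bounded $H^\infty$-calculus on $L^q$ is sufficient, and in \cite{NVW12b} they built an abstract solution theory on this result. Their theory requires $B$ to be small. They point to this as one of two respects in which it falls short of Krylov's \cite[Section 6.4]{NVW12b}.

Large noise has since been treated for particular classes of differential operators; see \cite{AV24,DLZ,KL,PV}. Brze\'zniak and Veraar \cite{BV} discovered that the answer can depend on $p$, although it does not when $B=0$ \cite{LV}. For abstract coercive pairs on Hilbert spaces one has the case $p=2$ and exponents close to it \cite{BeV}. We know of no criterion for general pairs when $p>2$, even in Hilbert spaces. The absence of an operator-theoretic characterisation of stochastic maximal regularity is also noted in the recent paper \cite{LNVW}, which concerns the role of $A$ and of the underlying space when $B=0$.

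Here we keep the hypothesis of \cite{NVW12b} on $A$ and characterise the admissible operators $B$. Let $2\le q\le p<\infty$. Theorem \ref{thm:main} states that $(A,B)$ has maximal $L^p$-regularity if and only if, for some $\lambda>1$, the problem
\begin{equation}\label{eq:test}
dU(t)+AU(t)\,dt=[\lambda BU(t)+y]\,dW(t),\qquad U(0)=0,
\end{equation}
has a solution in $L^p(\Omega\times(0,2);\Dom(A))$ for every fixed $y\in\gamma(H,\Dom(A^{1/2}))$. Thus, as in the $T(1)$ theorem of David and Journ\'e \cite{DJ}, it is enough to test on constants. The margin $\lambda>1$ plays the part of the strict inequality for the angle in \cite{We}. A second equivalent condition is a square function estimate for the flow of the homogeneous equation. Neither condition involves random or time-dependent data, so both can be checked by estimating moments at a single time.

The dependence on $p$ is then easy to describe (Corollary \ref{cor:p}). Maximal regularity passes from $p$ to every exponent in $[q,p]$, and to $r>p$ once $B$ is multiplied by $\sqrt{(p-1)/(r-1)}$. There is a deterministic spectral radius $\rho(A,B)$ such that $\rho<1$ is necessary and $\rho\sqrt{p-1}<1$ is sufficient. In Theorem \ref{thm:nonlinear} we obtain the well-posedness theorem of \cite{NVW12b} with an additional large linear noise term, which may be modulated by a merely progressively measurable process.

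The proof uses the total $p$-th moment of the homogeneous solution as a Lyapunov function. We estimate its second derivative after reversing time, which turns the flow into a semimartingale at each point of the underlying measure space. The second derivative is then bounded by a square function times a maximal function. The main work is to control the maximal function by the square function, and this is where the margin $\lambda>1$ is used, through Nelson's hypercontractivity theorem \cite{Ne}. The chaos expansion of the flow goes back to Veretennikov and Krylov \cite{VK}; see also \cite{LJR,LR}.

Two restrictions should be stated. We make no claim for $p<q$. Also, $A$ is deterministic and independent of time, so the second question in \cite[Section 6.4]{NVW12b}, on leading coefficients measurable in time, is not addressed (see \cite{PV}).

\subsection{Applications}
We work out two examples in which the noise cannot be removed by a transformation commuting with $A$.

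\subsubsection{Sub-Laplacians on stratified groups}
For the heat equation on a stratified Lie group with horizontal gradient noise, the classical parabolicity condition gives maximal $L^p(L^q)$-regularity for all $2\le q\le p<\infty$ (Theorem \ref{thm:group}).

\subsubsection{The Dirichlet problem with transversal noise}
On a half-line the same condition is not sufficient. For even $p$ we find the exact condition. It is expressed through the first Dirichlet eigenvalue of a regular spherical simplex with $p$ vertices (Theorem \ref{thm:Dir}).

\section{Preliminaries}

Banach spaces are real and separable, and are complexified when the functional calculus is used. We take $H=\ell^2$. A \emph{stochastic basis} is a filtered probability space $(\Omega,\F,\P)$ with a sequence $W=(w_k)$ of independent $\F$-Brownian motions. The canonical basis, generated by $W$, is denoted by $\Omega_0$, and its expectation by $\E_0$. The subscript $\F$ indicates progressive measurability.

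\subsection{Stochastic integration}
Let $(\OO,\mu)$ be a $\sigma$-finite measure space, let $X$ be a closed subspace of $L^q(\OO)$, and let $K$ be a Hilbert space. We identify $\gamma(K,X)$ with a closed subspace of $L^q(\OO;K)$. We shall often use the following consequence of the Kahane--Khintchine inequalities. If $R$ is bounded from $X$ into an iterated Lebesgue space $E$ with finite exponents, then its \emph{$K$-valued extension} $R\otimes I:\gamma(K,X)\to E(K)$ has norm at most $C\|R\|$, where $C$ depends only on the exponents.

For $1<q,r<\infty$ and progressively measurable $G$,
\begin{equation}\label{eq:BDG}
\E\Big\|\sup_{t\le1}\Big|\int_0^tG\,dW\Big|\Big\|_q^r\eqsim
\E\Big\|\int_0^1G\,dW\Big\|_q^r\eqsim\E\|G\|_{L^q(\OO;L^2(0,1;H))}^r.
\end{equation}
The integrals and the supremum are taken pointwise on $\OO$; see \cite{NVW07,VY}. We also need the vector-valued Doob inequality \cite[Section 3.2]{HNVW1}: for every filtration $(\mathscr G_k)$,
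\begin{equation}\label{eq:Doob}
\Big\|\sup_k|\E(Z|\mathscr G_k)|\Big\|_{L^r(\Omega;L^q(\OO))}\lesssim\|Z\|_{L^r(\Omega;L^q(\OO))}.
\end{equation}

\subsection{Wiener chaos}
For $0\le\vartheta\le1$ let $\Gamma(\vartheta)$ be the operator which multiplies the $n$-th Wiener chaos on $\Omega_0$ by $\vartheta^n$. It is positive, so $\|\Gamma(\vartheta)Z\|_E\le\Gamma(\vartheta)\|Z\|_E$ for random variables with values in any Banach space $E$. Nelson's theorem \cite{Ne} therefore gives
\begin{equation}\label{eq:Nelson}
\|\Gamma(\vartheta)Z\|_{L^b(\Omega_0;E)}\le\|Z\|_{L^a(\Omega_0;E)}
\quad\text{if }1<a\le b<\infty,\ \ \vartheta^2(b-1)\le a-1.
\end{equation}

\subsection{Maximal $L^p$-regularity}
The following hypothesis is in force until the end of Section \ref{sec:ext}.

\medskip\noindent{\bf Hypothesis (H).}
\begin{itemize}
\item[(HX)] $2\le q\le p<\infty$, and $X_0$ is a closed subspace of $L^q(\OO,\mu)$.
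\item[(HA)] $A$ is an invertible sectorial operator on $X_0$ with a bounded $H^\infty$-calculus of angle less than $\frac12\pi$. We put $S(t)=e^{-tA}$, $X_\theta=\Dom(A^\theta)$ and $\|x\|_{X_\theta}=\|A^\theta x\|_q$.
\item[(HB)] $B$ is a bounded operator from $X_1$ to $Y:=\gamma(H,X_{1/2})$.
\end{itemize}
All our statements are invariant under isomorphisms of $X_0$. We write $\Xp=(X_0,X_1)_{1-\frac1p,p}$. This space embeds in $X_{1/2}$.

If $\psi$ is holomorphic on a sector of angle larger than that of the calculus, and decays like a power at $0$ and $\infty$, then \cite[Chapter 10]{HNVW2}
\begin{equation}\label{eq:sq}
\Big\|\Big(\int_0^\infty|\psi(tA)x|^2\frac{dt}t\Big)^{1/2}\Big\|_q+
\Big\|\Big(\sum_{j\in\mathbb Z}|\psi(2^jA)x|^2\Big)^{1/2}\Big\|_q\lesssim\|x\|_q.
\end{equation}

Put $S*f(t)=\int_0^tS(t-s)f(s)\,ds$, $S\diamond G(t)=\int_0^tS(t-s)G(s)\,dW(s)$, and
$$E_T=L^p_\F(\Omega\times(0,T);X_1).$$
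The next theorem is the case $B=0$; see \cite{NVW12a} and \cite[Section 3]{NVW12b}.

\begin{theorem}\label{thm:NVW}
The maps $u_0\mapsto S(\cdot)u_0$, $f\mapsto S*f$ and $G\mapsto S\diamond G$ are bounded from $L^p_{\F_0}(\Omega;\Xp)$, $L^p_\F(\Omega\times(0,T);X_0)$ and $L^p_\F(\Omega\times(0,T);Y)$, respectively, into $E_T\cap L^p(\Omega;C([0,T];\Xp))$.
\end{theorem}

\begin{definition}
The pair $(A,B)$ has \emph{maximal $L^p$-regularity} if for every $T>0$ there is a constant $C$ with the following property. On every stochastic basis and for every $g\in L^p_\F(\Omega\times(0,T);Y)$, the equation $U=S\diamond(BU+g)$ has a unique solution $U\in E_T$, and $\|U\|_{E_T}\le C\|g\|_{L^p(\Omega\times(0,T);Y)}$.
\end{definition}

Let $\T U=S\diamond BU$. Substituting $U=V+U'$ in the equation $U-\T U=V$, one sees that the definition asks for the invertibility of $I-\T$ on $E_T$, uniformly in the basis. Hence the property is stable under small changes of $B$. By Theorem \ref{thm:NVW} it gives unique solvability of \eqref{eq:SE}, with continuous paths in $\Xp$. Since shifted bases are allowed, any solution on a short interval can be continued. It is therefore enough to verify the definition for $T=1$.

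\section{The square function of the stochastic flow}\label{sec:sq}

\subsection{Time reversal}
For $x\in X_{1/2}$ and $t_0,\dots,t_n>0$ put
$$k_n(t_0,\dots,t_n)x=S(t_0)BS(t_1)B\cdots BS(t_n)x\in\gamma(H^{\otimes n},X_1).$$
Let $\Delta_n=\{t\in(0,\infty)^{n+1}:\sum t_i<1\}$, and let $\rho_n$ be the norm of
$$Ak_n:X_{1/2}\to L^q(\OO;L^2(\Delta_n;H^{\otimes n})).$$
It is finite by \eqref{eq:sq}. For $\lambda\ge0$ consider the chaos series on $\Omega_0$
\begin{equation}\label{eq:F}
F_\lambda(t)x=\sum_{n\ge0}\lambda^n\!\!\int\limits_{0<r_1<\dots<r_n<t}\!\!
Ak_n(r_1,r_2-r_1,\dots,t-r_n)x\,dW(r_1)\cdots dW(r_n).
\end{equation}
The $i$-th factor $B$ from the left is paired with $dW(r_i)$. Each term is a function of $(\omega,\xi,t)\in\Omega_0\times\OO\times\R_+$ and is adapted in $t$. For $y\in Y$ we define $F_\lambda(t)y$ componentwise and put, term by term,
$$M_\lambda(t)y=\int_0^tF_\lambda(r)y\,dW(r).$$
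We write $F=F_1$, $M=M_1$ and $\Y_r=L^r(\Omega_0;L^q(\OO))$.

\begin{definition}
Condition $({\rm Q}_\lambda)$ holds if there is a constant $K\ge1$ such that, for every $x\in X_{1/2}$, the series \eqref{eq:F} is the chaos expansion of a function satisfying
\begin{equation}\label{eq:Q}
\Big\|\Big(\int_0^1|F_\lambda(t)x|^2\,dt\Big)^{1/2}\Big\|_{\Y_p}\le K\|x\|_{X_{1/2}}.
\end{equation}
\end{definition}

The left-hand side is equivalent to the norm of $L^p(\Omega_0;\gamma(L^2(0,1),X_0))$, so the condition does not depend on the embedding of $X_0$ in an $L^q$-space. It suffices to check it for $x$ in a dense subspace, because each chaos coefficient is continuous in $x$. Since
\begin{equation}\label{eq:OU}
F_{\vartheta\lambda}=\Gamma(\vartheta)F_\lambda,
\end{equation}
$({\rm Q}_\lambda)$ implies $({\rm Q}_{\lambda'})$, with the same $K$, for $\lambda'\le\lambda$. As $p\ge q\ge2$, the It\^o isometry shows that it also implies
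\begin{equation}\label{eq:rho}
\rho_n\le K\lambda^{-n}.
\end{equation}

The series describes the flow of the equation with time reversed.

\begin{lemma}\label{lem:reverse}
Let $U\in L^p_\F(\Omega_0\times(0,T);X_1)$.
\begin{enumerate}[\rm(i)]
\item If $U=S(\cdot)x+\lambda\T U$ with $x\in\Xp$, then for almost all $t$ the series $F_\lambda(t)x$ represents a random variable with the distribution of $AU(t)$.
\item If $U=S\diamond y+\lambda\T U$ with $y\in Y$, the same holds for $M_\lambda(t)y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=S(\cdot)x$ or $V=S\diamond y$. Iteration gives
$$U=\sum_{m\le n}\lambda^m\T^mV+\lambda^{n+1}\T^{n+1}U.$$
The last term is an $(n+1)$-fold iterated It\^o integral, so its chaos coefficients of order at most $n$ vanish. Hence $\sum_m\lambda^m\T^mV(t)$ is the chaos expansion of $U(t)$. The substitution $s\mapsto t-s$ in all variables of integration turns $\sum_m\lambda^mA\T^mV(t)$ into $F_\lambda(t)x$, respectively $M_\lambda(t)y$, formed with the Brownian motion $W(t)-W(t-\cdot)$.
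\end{proof}

\subsection{Non-concentration}
In the rest of this section we assume that $q>2$ and that $({\rm Q}_\lambda)$ holds for some $\lambda>1$. Constants and exponents depend only on $p,q,A,\lambda,K$ and an upper bound for $\|B\|$. Put $\tau_j=2^{-j}$ and $\widetilde F=F_{\sqrt\lambda}$.

\begin{lemma}\label{lem:second}
For $x\in X_{1/2}$, the function $Z=\esssup_{0<t<1}t\,\E_0|\widetilde F(t)x|^2$ on $\OO$ satisfies $\|Z\|_{q/2}\lesssim\|x\|_{X_{1/2}}^2$.
\end{lemma}

\begin{proof}
Let $\kappa_n=Ak_n(\cdot)x$ and $\mathcal D=\sum_it_i\partial_{t_i}$. Write the points of $\Delta_n$ as $t\theta$ with $\sum\theta_i=1$, so that Lebesgue measure becomes $t^n\,dt\,d\theta$. Pointwise on $\OO$,
$$t\,\E_0|\widetilde F(t)x|^2=\sum_n\lambda^n\int t^{n+1}|\kappa_n(t\theta)|^2\,d\theta.$$
Every $C^1$-function $\varphi\ge0$ on $(0,1)$ satisfies $\sup\varphi\le\int_0^1(\varphi/t+|\varphi'|)\,dt$. Applying this for fixed $\theta$ gives
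\begin{equation}\label{eq:Z}
Z\lesssim\sum_n\lambda^n\Big((n+1)\|\kappa_n\|_{L^2(\Delta_n)}^2+\|\mathcal D\kappa_n\|_{L^2(\Delta_n)}^2\Big).
\end{equation}
The kernel $t_i\partial_{t_i}k_n$ is obtained from $k_n$ by replacing $S(t_i)$ with $-t_iAS(t_i)$. By \eqref{eq:sq}, this factor is bounded from $X_{1/2}$ to $\gamma(L^2(0,1),X_1)$. To its left and right stand $k_{i-1}B$ and $Bk_{n-i-1}$, one of which is absent if $i=0$ or $i=n$. Moreover $\Delta_n\subseteq\Delta_{i-1}\times(0,1)\times\Delta_{n-i-1}$. We compose the Hilbert space valued extensions of these three operators and use \eqref{eq:rho}. This yields
$$\|t_i\partial_{t_i}\kappa_n\|_{L^q(\OO;L^2(\Delta_n))}\lesssim\lambda^{-n}\|x\|_{X_{1/2}},$$
uniformly in $i$ and $n$. So the $n$-th term of \eqref{eq:Z} has $L^{q/2}$-norm at most $C(n+1)^2\lambda^{-n}\|x\|^2_{X_{1/2}}$.
\end{proof}

For $j>k\ge0$ let $\mathscr I_{jk}$ be the partition of $[\tau_{k+1},\tau_k]$ into $2^{j-k-1}$ intervals of length $\tau_j$. The next lemma says that the square function cannot concentrate on a few of them.

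\begin{lemma}\label{lem:nonconc}
There is $\varepsilon>0$ such that, for $j>k\ge0$ and $x\in X_{1/2}$,
$$\Big(\sum_{I\in\mathscr I_{jk}}\E_0\int_\OO\|Fx\|_{L^2(I)}^q\,d\mu\Big)^{1/q}\lesssim2^{-\varepsilon(j-k)}\|x\|_{X_{1/2}}.$$
\end{lemma}

\begin{proof}
Let $a=\max\{2,1+(q-1)/\lambda\}<q$, and write $\frac1a=\frac\theta2+\frac{1-\theta}q$ with $\theta\in(0,1]$. Put $\phi_I=\|\widetilde Fx\|_{L^2(I)}$. At almost every point of $\OO$, \eqref{eq:OU} and \eqref{eq:Nelson} give
$$\E_0\|Fx\|_{L^2(I)}^q\le(\E_0\phi_I^a)^{q/a}\le(\E_0\phi_I^2)^{\theta q/2}(\E_0\phi_I^q)^{1-\theta}.$$
We have $\E_0\phi_I^2\le2^{k+1-j}Z$ and $\sum_I\phi_I^q\le\|\widetilde Fx\|_{L^2(0,1)}^q$. By H\"older's inequality,
$$\sum_I\E_0\|Fx\|_{L^2(I)}^q\lesssim\big(2^{-(j-k)(\frac q2-1)}Z^{q/2}\big)^\theta\big(\E_0\|\widetilde Fx\|_{L^2(0,1)}^q\big)^{1-\theta}.$$
Now integrate over $\OO$ and use Lemma \ref{lem:second} and $({\rm Q}_{\sqrt\lambda})$.
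\end{proof}

\subsection{A maximal estimate}
For $x\in X_{1/2}$ define
$$N(x)=\Big\|\esssup_{0<t<1}|F(t)x|\Big\|_{\Y_p},\qquad
N_k(x)=\Big\|\esssup_{\tau_{k+1}<t<\tau_k}|F(t)x|\Big\|_{\Y_p}.$$
These are lower semicontinuous seminorms on $X_{1/2}$ with values in $[0,\infty]$. We do not assert that $N$ is bounded on $X_1$, but we shall see that it is bounded along stochastic convolutions.

Let $x\in X_{3/2}$. Inserting $S(t-r_n)x=x-\int_{r_n}^tS(r-r_n)Ax\,dr$ in \eqref{eq:F}, with $r_0=0$, we obtain
\begin{equation}\label{eq:backward}
F(t)x=Ax-\int_0^tF(r)Ax\,dr+M(t)Bx.
\end{equation}
We use the version of $Fx$ given by the right-hand side, which is continuous in $t$ at almost every point of $\Omega_0\times\OO$.

\begin{lemma}\label{lem:rough}
There is $\eta\in(0,\frac12)$ such that $N_k(x)\lesssim\tau_k^{-\eta}\|x\|_{X_{1-\eta}}$ for all $k\ge0$ and $x\in X_{1-\eta}$.
\end{lemma}

\begin{proof}
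First let $x\in X_{3/2}$ and put
$$J_j(x)=\tau_j^{-1/2}\|x\|_{X_{1/2}}+\|x\|_{X_1}+\tau_j^{1/2}\|x\|_{X_{3/2}}.$$
If $I\subseteq[0,1]$ is an interval of length $\tau_j$, then \eqref{eq:backward} gives
\begin{equation}\label{eq:cell}
\sup_I|Fx|\le\tau_j^{-1/2}\|Fx\|_{L^2(I)}+\tau_j^{1/2}\|FAx\|_{L^2(I)}+\sup_{s,t\in I}|M(t)Bx-M(s)Bx|.
\end{equation}
Let $x_k^*=\sup_{[\tau_{k+1},\tau_k]}|Fx|$. By \eqref{eq:OU} and \eqref{eq:Nelson}, the estimate \eqref{eq:Q} holds for $F$ with $p$ replaced by $\tilde p=1+\lambda^2(p-1)>p$. Enlarge $I$ to $[0,1]$ on the right of \eqref{eq:cell} and use \eqref{eq:BDG}. This shows that
$$\|x_k^*\|_{\Y_{\tilde p}}\lesssim J_j(x),\qquad j\ge0.$$
If $j>k$ we may instead sum the $q$-th powers of \eqref{eq:cell} over $I\in\mathscr I_{jk}$. We estimate the last term by the scalar Burkholder--Davis--Gundy inequality, and apply Lemma \ref{lem:nonconc} to $x$ and $Ax$, and its $H$-valued extension to $Bx$. The result is
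$$\|x_k^*\|_{\Y_q}\lesssim2^{-\varepsilon(j-k)}J_j(x).$$
Since $q\le p<\tilde p$, H\"older's inequality gives a $\delta>0$ such that
\begin{equation}\label{eq:Nk}
N_k(x)\lesssim\min\{1,2^{-\delta(j-k)}\}J_j(x),\qquad j,k\ge0.
\end{equation}

Fix $0<\eta<\min\{\delta,\frac12\}$ and let $x\in X_{1-\eta}$. Write $x=\sum_{j\ge0}x_j$, where $x_0=S(\frac12)x$ and $x_j=(S(\tau_{j+1})-S(\tau_j))x$ for $j\ge1$. By analyticity, $J_j(x_j)\lesssim\tau_j^{-\eta}\|x\|_{X_{1-\eta}}$. The lemma follows by applying \eqref{eq:Nk} to each $x_j$ and summing.
\end{proof}

\begin{proposition}\label{prop:max}
On every stochastic basis and for all $G\in L^p_\F(\Omega\times(0,1);Y)$,
$$\E\int_0^1N(S\diamond G(s))^p\,ds\lesssim\E\int_0^1\|G(s)\|_Y^p\,ds.$$
\end{proposition}

\begin{proof}
Extend $G$ by zero, and put $\F_s=\F_0$ for $s<0$. Let $U=S\diamond G$ and
$$U_k(s)=\E(U(s)|\F_{s-\tau_k})=\int_0^{(s-\tau_k)^+}S(s-r)G(r)\,dW(r).$$
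For $x\in X_1$ let $Dx=|Ax|+\sup_{t\le1}|M(t)Bx|$. This map is sublinear, and $\|Dx\|_{\Y_p}\lesssim\|x\|_{X_1}$ by \eqref{eq:BDG}. For $t\in[\tau_{k+1},\tau_k]$, formula \eqref{eq:backward} gives
$$|F(t)U(s)|\le DU_k(s)+\tau_k^{1/2}\|FAU_k(s)\|_{L^2(0,1)}+|F(t)(U(s)-U_k(s))|.$$
In the last two terms we bound the supremum over $k$ by an $\ell^q$-sum. Since $p\ge q$, Minkowski's inequality and Lemma \ref{lem:rough} lead to
\begin{equation}\label{eq:Nsplit}
N(U(s))\lesssim\Big\|\sup_kDU_k(s)\Big\|_{\Y_p}+\|(d_k(s))_{k\ge0}\|_{\ell^q},
\end{equation}
where
$$d_k(s)=\tau_k^{1/2}\|U_k(s)\|_{X_{3/2}}+\tau_k^{-\eta}\|U(s)-U_k(s)\|_{X_{1-\eta}}.$$

By Jensen's inequality, $DU_k(s)\le\E(DU(s)|\F_{s-\tau_k})$ on $\Omega\times\Omega_0\times\OO$. We apply \eqref{eq:Doob} on $\Omega$ for each fixed point of $\Omega_0$. The $p$-th moment of the first term in \eqref{eq:Nsplit} is then at most $C\,\E\|U(s)\|_{X_1}^p$, and Theorem \ref{thm:NVW} applies.

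For the second term put
$$G_j(r)=\tau_j^{\frac12-\eta}\|S(\tau_{j+2})G(r)\|_{\gamma(H,X_{1-\eta})},\qquad
m_j(s)=\Big(\frac1{\tau_j}\int_{s-\tau_j}^sG_j(r)^2\,dr\Big)^{1/2}.$$
By the $H$-valued extension of \eqref{eq:sq} and the inclusion $\ell^2\subseteq\ell^q$, we have $\|(G_j(r))_j\|_{\ell^q}\lesssim\|G(r)\|_Y$. For $t\in[\tau_{j+1},\tau_j]$ and $\theta\in\{1-\eta,\frac32\}$, analyticity gives
$$\|S(t)G(r)\|_{\gamma(H,X_\theta)}\lesssim\tau_j^{\frac12-\theta}G_j(r).$$
Up to equivalence, $\|(d_k(s))\|_{\ell^q}$ is the norm of a stochastic integral with values in $\ell^q(L^q\oplus L^q)$. So \eqref{eq:BDG} and Minkowski's inequality yield
\begin{align*}
\E\|(d_k(s))\|_{\ell^q}^p
&\lesssim\E\Big\|\Big(\sum_{j<k}2^{-(k-j)/2}m_j(s)+\sum_{j\ge k}2^{-\eta(j-k)}m_j(s)\Big)_k\Big\|_{\ell^q}^p\\
&\lesssim\E\|(m_j(s))\|_{\ell^q}^p.
\end{align*}
Finally, $m_j^2$ is dominated by the Hardy--Littlewood maximal function of $G_j^2$. The Fefferman--Stein inequality in $L^{p/2}(\R;\ell^{q/2})$ completes the proof.
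\end{proof}

\section{The main result}

\begin{theorem}\label{thm:main}
Under Hypothesis {\rm(H)} the following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item The pair $(A,B)$ has maximal $L^p$-regularity.
\item There is $\lambda>1$ such that, for every $y\in Y$, the problem \eqref{eq:test} has a mild solution in $L^p_\F(\Omega_0\times(0,2);X_1)$.
\item There is $\lambda>1$ such that the square function estimate $({\rm Q}_\lambda)$ holds.
\end{enumerate}
\end{theorem}

By Brownian scaling, the interval $(0,2)$ can be replaced by any interval $(0,T)$.

\begin{proof}
The implication (1)$\Rightarrow$(2) holds because $I-\lambda\T$ is invertible for $\lambda$ near $1$.

\smallskip
{\em Step 1:} (2)$\Rightarrow$(3).
Choose $t\in(1,2)$ such that $U(t)\in L^p(\Omega_0;X_1)$ and Lemma \ref{lem:reverse}(ii) applies. Conditioning $M_\lambda(t)y$ on $\F_1$ shows that the series $M_\lambda(1)y$ represents an element of $\Y_p$. Its chaos coefficients are continuous in $y$, so $\|M_\lambda(1)y\|_{\Y_p}\lesssim\|y\|_Y$ by the closed graph theorem.

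At almost every point of $\OO$ this random variable is square integrable. By the It\^o isometry, $F_\lambda y$ converges there in $L^2(\Omega_0\times(0,1);H)$, and $M_\lambda(1)y$ is its stochastic integral. Now \eqref{eq:BDG}, with $y=(x,0,0,\dots)$, gives $({\rm Q}_\lambda)$.

\smallskip
The remaining steps prove (3)$\Rightarrow$(1).

\smallskip
{\em Step 2:} Reductions.
If $q=2<p$, then $X_0$ is a Hilbert space and embeds in an $L^p$-space by means of Gaussian variables. So we may assume that $q>2$ or $p=q=2$.

It suffices to prove the following a priori estimate. Suppose that $({\rm Q}_\lambda)$ holds and that $(A,B)$ has maximal $L^p$-regularity with some constant. Then the solution of $U=S\diamond(BU+g)$ satisfies
\begin{equation}\label{eq:apriori}
\|U\|_{E_1}\le C\|g\|_{L^p(\Omega\times(0,1);Y)},
\end{equation}
where $C$ depends only on $p,q,A,\lambda,K$ and an upper bound for $\|B\|$. Indeed, by \eqref{eq:OU} all pairs $(A,\vartheta B)$ with $0\le\vartheta\le1$ satisfy $({\rm Q}_\lambda)$ with the same $K$. Thus \eqref{eq:apriori} bounds $\|(I-\vartheta\T)^{-1}\|$ uniformly over those $\vartheta$ for which $(A,\vartheta B)$ has maximal $L^p$-regularity. Finitely many Neumann series then lead from $\vartheta=0$ to $\vartheta=1$.

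Below, the constants implicit in $\lesssim$ have the dependence just described.

\smallskip
{\em Step 3:} The Lyapunov function.
For $x\in\Xp$ let $U^x$ be the solution of $U^x=S(\cdot)x+\T U^x$. For $s\in[0,1]$ define
$$V_s(x)=\E_0\int_0^{1-s}\|U^x(t)\|_{X_1}^p\,dt=\E_0\int_0^{1-s}\|F(t)x\|_q^p\,dt.$$
The second equality is Lemma \ref{lem:reverse}(i). By the assumed maximal regularity, $V_s$ is a finite convex $C^1$-function on $\Xp$. We claim that
\begin{equation}\label{eq:hessian}
|V_s'(x_1)z-V_s'(x_0)z|\lesssim(N(x_0)+N(x_1))^{p-2}\|x_1-x_0\|_{X_{1/2}}\|z\|_{X_{1/2}}.
\end{equation}
If $p=2$, all factors involving $N$ are to be omitted, here and below.

The function $\Psi(a)=\|a\|_q^p$ is convex and twice continuously differentiable, and
$$\Psi''(a)(b,b)\le p(p-1)\|a\|_q^{p-q}\int_\OO|a|^{q-2}b^2\,d\mu.$$
Let $x^*=\esssup_{t<1}|F(t)x|$. By H\"older's inequality and $({\rm Q}_1)$,
\begin{align*}
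\E_0\int_0^1\Psi''(F(t)x)(F(t)z,F(t)z)\,dt
&\lesssim\E_0\Big[\|x^*\|_q^{p-q}\int_\OO(x^*)^{q-2}\|Fz\|_{L^2(0,1)}^2\,d\mu\Big]\\
&\lesssim N(x)^{p-2}\|z\|_{X_{1/2}}^2.
\end{align*}
Integrating along the segment from $x_0$ to $x_1$, and using the Cauchy--Schwarz inequality for the nonnegative form $\Psi''$, we obtain \eqref{eq:hessian}.

\smallskip
{\em Step 4:} One time step.
By density we may assume that $g$ is a bounded step process with values in $\gamma(H,X_1)$. Put $G=BU+g$, so that $U=S\diamond G$. Let $v(s)=\E V_s(U(s))$. By Theorem \ref{thm:NVW}, $v$ is bounded and $v(s)\to0$ as $s\downarrow0$.

Let $Z_s$ be the solution with $g$ replaced by $\one_{(s,1)}g$. It vanishes on $[0,s]$. For $t\le s+h$, the norm of $S\diamond(\one_{(s,1)}g)(t)$ in $L^p(\Omega;X_1)$ is $O(h^{1/2})$. Applying $(I-\T)^{-1}$, we find that
\begin{equation}\label{eq:Zsmall}
\lim_{h\downarrow0}\ \sup_{s\le1-h}\ \frac1h\,\E\int_s^{s+h}\|Z_s(t)\|_{X_1}^p\,dt=0.
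\end{equation}

On $[s,1]$ the process $U-Z_s$ solves the homogeneous equation. For a deterministic initial value $x$ at time $s$, uniqueness shows that the homogeneous solution is independent of $\F_s$ and distributed as $U^x(\cdot-s)$. Approximating random initial values by simple ones, at the times $s$ and $s+h$, we get
$$v(s)=\E\int_s^{s+h}\|U-Z_s\|_{X_1}^p\,dt+\E V_{s+h}(U(s+h)-z),\qquad z:=Z_s(s+h).$$
By convexity,
\begin{equation}\label{eq:step}
\E\int_s^{s+h}\|U-Z_s\|_{X_1}^p\,dt+v(s+h)-v(s)\le\E V_{s+h}'(U(s+h))z.
\end{equation}

Let $b=\E(U(s+h)|\F_s)$. Since $\E(z|\F_s)=0$, we may subtract $\E V_{s+h}'(b)z=0$ from the right-hand side. By Jensen's inequality, $\E N(b)^p\le\E N(U(s+h))^p$. Furthermore,
\begin{align*}
U(s+h)-b&=\int_s^{s+h}S(s+h-r)G(r)\,dW(r),\\
z&=\int_s^{s+h}S(s+h-r)(BZ_s(r)+g(r))\,dW(r).
\end{align*}
We estimate these integrals in $L^p(\Omega;X_{1/2})$ by \eqref{eq:BDG} and Minkowski's inequality. By \eqref{eq:hessian}, the right-hand side of \eqref{eq:step} is at most a constant times
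$$h\,\big(\E N(U(s+h))^p\big)^{1-\frac2p}
\Big(\frac1h\E\int_s^{s+h}\|G\|_Y^p\,dr\Big)^{\frac1p}
\Big(\frac1h\E\int_s^{s+h}\|BZ_s+g\|_Y^p\,dr\Big)^{\frac1p}.$$

\smallskip
{\em Step 5:} Conclusion.
Divide \eqref{eq:step} by $h$ and integrate over $s\in(0,1-h)$. The terms with $v$ contribute at least $-h^{-1}\int_0^hv$, which tends to $0$. Letting $h\downarrow0$, and using \eqref{eq:Zsmall}, H\"older's inequality and Proposition \ref{prop:max}, we obtain
$$\|U\|_{E_1}^p\lesssim\|N(U)\|^{p-2}\,\|G\|\,\|g\|\lesssim\|G\|^{p-1}\|g\|\lesssim(\|U\|_{E_1}+\|g\|)^{p-1}\|g\|.$$
Here the unlabelled norms are $L^p$-norms over $\Omega\times(0,1)$. As $\|U\|_{E_1}$ is finite, \eqref{eq:apriori} follows.
\end{proof}

\section{Consequences of the main result}\label{sec:ext}

\subsection{Dependence on $p$}
Define the \emph{critical noise strength} and the \emph{spectral radius} of the pair $(A,B)$ by
$$\lambda_p=\sup\{\lambda\ge0:({\rm Q}_\lambda)\text{ holds with exponent }p\},\qquad
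\rho=\limsup_{n\to\infty}\rho_n^{1/n}.$$
The number $\rho$ involves neither $p$ nor the Brownian motion.

\begin{corollary}\label{cor:p}
Let $q\le p\le r<\infty$.
\begin{enumerate}[\rm(i)]
\item For $\lambda>0$, the pair $(A,\lambda B)$ has maximal $L^p$-regularity if and only if $\lambda<\lambda_p$.
\item We have
$$\sqrt{\frac{p-1}{r-1}}\,\lambda_p\le\lambda_r\le\lambda_p,\qquad
\frac1{\rho\sqrt{p-1}}\le\lambda_p\le\frac1\rho.$$
\item The exponents $p\ge q$ for which $(A,B)$ has maximal $L^p$-regularity form an interval $[q,p_*)$, where $q\le p_*\le\infty$ and $p_*\ge1+\rho^{-2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{thm:main} for $\lambda B$. In (ii), the inequality $\lambda_r\le\lambda_p$ is H\"older's inequality, and the lower bound for $\lambda_r$ follows from \eqref{eq:OU} and \eqref{eq:Nelson}. The bound $\lambda_p\le1/\rho$ is \eqref{eq:rho}.

By Minkowski's inequality, the norm of $\Y_p$ is dominated by that of $L^q(\OO;L^p(\Omega_0))$. Applying \eqref{eq:Nelson} with $a=2$ to each term of \eqref{eq:F}, pointwise on $\OO$, we bound the left-hand side of \eqref{eq:Q} by
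$$\sum_n\lambda^n(p-1)^{n/2}\rho_n\|x\|_{X_{1/2}}.$$
This gives the remaining inequality. By (ii), $p\mapsto\lambda_p$ is continuous and nonincreasing, and (iii) follows.
\end{proof}

\begin{example}
Both bounds in terms of $\rho$ are attained.

Following \cite{BV}, let $Ae_n=n^2e_n$ on $\ell^2$ and $B=\beta A^{1/2}$, with $\beta>0$ and one Brownian motion. Direct integration gives $\rho\le\beta/\sqrt2$. The homogeneous solution for $\lambda B$ with initial value $e_n$ has $p$-th moment $\exp(pn^2t[\frac12(p-1)\lambda^2\beta^2-1])$. Hence $\lambda_p^2\le2/((p-1)\beta^2)$, and therefore $\lambda_p=1/(\rho\sqrt{p-1})$.

For $A=1-\partial^2$ and $B=\partial$ on $L^2(\R)$, Plancherel's theorem gives $\rho=1/\sqrt2$. Theorem \ref{thm:group} below shows that $\lambda_p=1/\rho$ for all $p$.
\end{example}

\subsection{The Hilbert space case}
When $q=2$, Corollary \ref{cor:p} turns the variational $L^2$-theory into an $L^p$-theory.

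\begin{corollary}
Let $X_0$ be a Hilbert space and $p\ge2$. If $(A,\sqrt{p-1}\,B)$ has maximal $L^2$-regularity, then $(A,B)$ has maximal $L^p$-regularity. This is the case if $A$ is self-adjoint and
$$\|Bx\|_Y\le L\|x\|_{X_1}+\tilde L\|x\|_{X_0}\quad\text{with}\quad L<\sqrt{2/(p-1)}.$$
\end{corollary}

The last assertion follows from the case $p=2$ in \cite[Section 5.3]{NVW12b}. By the example above, the constant cannot be improved. Coercivity conditions containing the factor $p-1$ are known to give moments of order $p$ in $\Omega$, with exponent $2$ in time \cite{GHV}.

\subsection{Random modulation and nonlinear terms}
Consider the problem
\begin{equation}\label{eq:NL}
dU+AU\,dt=f(t,U)\,dt+[(BU)R(t)+g(t,U)]\,dW,\qquad U(0)=u_0.
\end{equation}
Here $R$ is a strongly progressively measurable process of contractions on $H$. The maps $f$ and $g$, from $[0,T]\times\Omega\times X_1$ to $X_0$ and $Y$ respectively, are progressively measurable. We assume that $f(\cdot,0)$ and $g(\cdot,0)$ are $p$-integrable on $\Omega\times(0,T)$, and that
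$$\|f(t,x)-f(t,x')\|_{X_0}+\|g(t,x)-g(t,x')\|_Y\le L\|x-x'\|_{X_1}+\tilde L\|x-x'\|_{X_0}.$$

\begin{theorem}\label{thm:nonlinear}
Suppose that the conditions of Theorem \ref{thm:main} hold. There is $\varepsilon>0$, depending only on $A,B,p,q$, with the following property. If $L\le\varepsilon$ and $u_0\in L^p_{\F_0}(\Omega;\Xp)$, then \eqref{eq:NL} has a unique mild solution in $E_T$. It belongs to $L^p(\Omega;C([0,T];\Xp))$, and its norms in these two spaces are at most a constant times the sum of the $L^p$-norms of $u_0$, $f(\cdot,0)$ and $g(\cdot,0)$.
\end{theorem}

\begin{proof}
First let $u_0=0$ and $f=0$, and let $g$ be independent of $U$. On a product extension of the basis take an independent copy $W'$ of $W$. The operators
$$\mathcal R=\begin{pmatrix}R&(I-RR^*)^{1/2}\\(I-R^*R)^{1/2}&-R^*\end{pmatrix}$$
are orthogonal, so $\widetilde W=\int\mathcal R\,d(W,W')$ is a cylindrical Brownian motion in $H\oplus H$. The pair $(A,(B,0))$ has the same series \eqref{eq:F} as $(A,B)$, and hence has maximal $L^p$-regularity. We solve the equation with the noise term
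$$[(B\widetilde U,0)+(g,0)\mathcal R^*]\,d\widetilde W=[(B\widetilde U)R+g]\,dW+(B\widetilde U)(I-RR^*)^{1/2}\,dW'.$$
Averaging over $W'$ removes the last integral. It produces a solution of \eqref{eq:NL} with a bound independent of $R$. The same applies to $\vartheta R$ for $0\le\vartheta\le1$, so the continuity argument in Step 2 above gives uniqueness. General $u_0$, and $f$ independent of $U$, are then covered by Theorem \ref{thm:NVW}.

The nonlinear case is the fixed point argument of \cite[Theorem 4.5]{NVW12b}. On $(0,\kappa)$, with $\kappa\le1$, map $V$ to the solution $U$ of the linear problem with data $f(\cdot,V)$ and $g(\cdot,V)$. Give $E_\kappa$ the norm $|V|=\varepsilon\|V\|_{L^p(X_1)}+\tilde L\|V\|_{L^p(X_0)}$. The linear estimate and the mild formula give
$$\|U-U'\|_{L^p(X_1)}\le C|V-V'|,\qquad\|U-U'\|_{L^p(X_0)}\le C\kappa^{1/2}|V-V'|.$$
The map is therefore a contraction if $C\varepsilon+C\tilde L\kappa^{1/2}<1$. Continuity in $\Xp$ allows us to iterate up to time $T$.
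\end{proof}

\section{Sub-Laplacians on stratified groups}\label{sec:group}

Let $\G$ be a stratified Lie group, and let $Z_1,\dots,Z_m$ be left-invariant vector fields forming a basis of the first layer of its Lie algebra. We write $\mathcal L=\sum_jZ_j^2$, and denote by $S^{k,q}$ the Sobolev spaces defined by the $Z_j$; see \cite{Fo,FS}. The Hardy--Littlewood maximal operator on $\G$ is denoted by $\HL$. Consider
\begin{equation}\label{eq:group}
du=(\mathcal Lu+f)\,dt+\sum_k\Big(\sum_j\sigma_{jk}(t)Z_ju+g_k\Big)\,dw_k,\qquad u(0)=0.
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm:group}
Let $2\le q\le p<\infty$. Let the real processes $\sigma_{jk}$ be progressively measurable, and suppose that for some $c\in(0,2)$,
$$\sum_k\Big(\sum_j\sigma_{jk}(t)\zeta_j\Big)^2\le c|\zeta|^2,\qquad\zeta\in\R^m.$$
For all $f\in L^p_\F(\Omega\times(0,T);L^q(\G))$ and $g\in L^p_\F(\Omega\times(0,T);S^{1,q}(\G;\ell^2))$, the problem \eqref{eq:group} has a unique solution $u\in L^p_\F(\Omega\times(0,T);S^{2,q}(\G))$, and $\|u\|\le C(\|f\|+\|g\|)$ in these spaces.
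\end{theorem}

\begin{proof}
Let $A=1-\mathcal L$ on $X_0=L^q(\G)$. The semigroup is symmetric and submarkovian, so (HA) holds \cite[Example 3.2]{NVW12b}. By \cite{Fo}, $X_{k/2}=S^{k,q}$. Put $B=\sqrt c\,(Z_1,\dots,Z_m,0,\dots)$ and $R=\sigma/\sqrt c$. By Theorem \ref{thm:nonlinear}, and because $c<2$ is arbitrary, it is enough to prove $({\rm Q}_1)$ for Schwartz functions $x$.

\smallskip
{\em Step 1:} Representation of the flow.
Let $\beta$ be a Brownian motion in $\R^m$ independent of $W$. Let $\Xi$ start at the identity and solve
$$d\Xi=\sum_jZ_j(\Xi)\circ(\sqrt c\,dw_j+\sqrt{2-c}\,d\beta_j).$$
Its generator is $\mathcal L$. Define $P_tx(\xi)=e^{-t}\,\E(x(\xi\Xi_t)|W)$. Apply It\^o's formula to $r\mapsto e^{-r}(S(t-r)x)(\xi\Xi_r)$ and condition on $W$. This gives
\begin{equation}\label{eq:KV}
P_tx=S(t)x+\int_0^tP_rBS(t-r)x\,dW(r).
\end{equation}
By iteration, $F(t)x=AP_tx$.

\smallskip
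{\em Step 2:} Moments at a fixed time.
Fix an even integer $n\ge p$, and let $|Z^2x|=\sum_{a,b}|Z_aZ_bx|$. We claim that
\begin{equation}\label{eq:moment}
\|\mathcal LP_tx(\xi)\|_{L^n(\Omega_0)}\lesssim\min\{t^{-1}\HL x(\xi),\ \HL|Z^2x|(\xi)\}.
\end{equation}
Apart from the factor $e^{-t}$, this is invariant under dilations, so we may take $t=1$.

Take $n$ copies of $\Xi$ with the same $W$ and independent $\beta$. Together they form a diffusion on $\G^n$ with generator
$$\Big(1-\frac c2\Big)\sum_{i,j}(Z_j^{(i)})^2+\frac c2\sum_j\Big(\sum_iZ_j^{(i)}\Big)^2.$$
As $c<2$, this is a sub-Laplacian on the stratified group $\G^n$. Its heat kernel $h$ at time $1$ is therefore a Schwartz function \cite[Chapter 1]{FS}. Writing $T_\kappa x(\xi)=\int x(\xi\zeta)\kappa(\zeta)\,d\zeta$, we have
$$\E_0\prod_iP_1x(\xi_i)=e^{-n}\,T_h(x^{\otimes n})(\xi_1,\dots,\xi_n).$$

Let $Z_j^R$ be the right-invariant field corresponding to $Z_j$. Then $Z_jT_\kappa=-T_{Z_j^R\kappa}$ and $T_\kappa Z_a=-T_{Z_a\kappa}$. The field $Z^R_j$ is a combination of left-invariant fields with polynomial coefficients. Taking adjoints places the polynomials on the right, and every left-invariant field is a combination of the $Z_a$ and their iterated commutators. Hence $Z_j^R=\sum_aZ_aD_{ja}$, where the operators $D_{ja}$ preserve the Schwartz class. It follows that
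$$Z_jT_\kappa=\sum_aT_{D_{ja}\kappa}Z_a.$$

Now apply $\mathcal L$ in each variable $\xi_i$ and set all $\xi_i=\xi$. We see that $\E_0(\mathcal LP_1x(\xi))^n$ is the integral of $\prod_ix(\xi\zeta_i)$ against a Schwartz function on $\G^n$. It is also a finite sum of such integrals of products $\prod_i(Z_{a_i}Z_{b_i}x)(\xi\zeta_i)$. A Schwartz function on $\G^n$ is dominated by a product of integrable, radially decreasing functions, and \eqref{eq:moment} follows. In the same way, $\|P_tx(\xi)\|_{L^n(\Omega_0)}\lesssim\HL x(\xi)$.

\smallskip
{\em Step 3:} The square function.
Splitting $x=S(t)x+(x-S(t)x)$, we obtain for $t\le1$
$$\|AP_tx\|_{L^n(\Omega_0)}\lesssim\HL\big(|S(t)x|+|Z^2S(t)x|\big)+\HL\big(t^{-1}(x-S(t)x)\big).$$
We use the Fefferman--Stein inequality, the boundedness of $A^{-1}$ and $Z_aZ_bA^{-1}$ on $L^q(\G;L^2(0,1))$, and \eqref{eq:sq} with $\psi(z)=z^{1/2}e^{-z}$ and $\psi(z)=z^{-1/2}(1-e^{-z})$. This gives
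\begin{equation}\label{eq:annealed}
\Big\|\Big(\int_0^1\|AP_tx\|_{L^n(\Omega_0)}^2\,dt\Big)^{1/2}\Big\|_q\lesssim\|A^{1/2}x\|_q.
\end{equation}
Since $n\ge p\ge q\ge2$, Minkowski's inequality yields $({\rm Q}_1)$.
\end{proof}

\subsection{Discussion}
For $\G=\R^d$ the theorem is due to Krylov \cite{Kr99,Kr00}, who removes the gradient noise by a random translation. On a nonabelian group, right translations do not commute with the fields $Z_j$, and the resulting terms are of the same parabolic order as $\mathcal L$. Hypoellipticity for SPDEs with general H\"ormander vector fields is proved in \cite{Kr15}. We are not aware of an earlier maximal $L^p$-estimate in this setting with large gradient noise.

\section{The Dirichlet problem with transversal noise}

Let $\sigma^2<2$, and consider on $\R_+$ the problem
\begin{equation}\label{eq:Dir}
du=(\partial^2u-u+f)\,dt+(\sigma\partial u+g)\,dw,\qquad u(t,0)=0.
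\end{equation}
We use the weak setting
$$X_0=H^{-1,q}(\R_+),\qquad X_{1/2}=L^q(\R_+),\qquad X_1=H_0^{1,q}(\R_+),$$
with $A=1-\partial^2$ and $B=\sigma\partial$. The map $A^{-1/2}$ identifies $X_0$ with $L^q(\R_+)$, so that Hypothesis (H) holds.

For an integer $p\ge2$ let
$$\mathcal L_p=\sum_{i=1}^p\partial_i^2+\frac{\sigma^2}2\sum_{i\ne j}\partial_i\partial_j\quad\text{on }\R_+^p.$$
A linear change of variables turns $\mathcal L_p$ into the Laplacian on a cone with $p$ faces, whose inner unit normals have mutual inner products $\sigma^2/2$. The cone meets the unit sphere in a regular simplex. Let $\Lambda$ be the first Dirichlet eigenvalue of this simplex, and define $\nu=\nu_p(\sigma)>0$ by
$$\nu(\nu+p-2)=\Lambda.$$
This number depends continuously on $\sigma$.

We use two facts about Brownian motion in cones \cite{BS,DeB}. First, the $\mathcal L_p$-diffusion started at $\zeta$ stays in $\R_+^p$ up to time $t$ with probability at most $C(|\zeta|/\sqrt t)^\nu$. Second, its Dirichlet heat kernel from $(\xi,\dots,\xi)$ to the points of a fixed compact subset of the open orthant is at least $c\,\xi^\nu$, for $\xi\le1$ and $t\in[\frac12,1]$.

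\subsection{Main result}

\begin{theorem}\label{thm:Dir}
Let $p$ be an even integer and $2\le q\le p$. The problem \eqref{eq:Dir} has maximal $L^p$-regularity if and only if
$$\nu_p(\sigma)>p\Big(1-\frac1q\Big).$$
\end{theorem}

\begin{proof}
Let $\Xi=\sigma w+\sqrt{2-\sigma^2}\,\beta$, where $\beta$ is an independent Brownian motion. For $x\in C_{\rm c}^\infty(0,\infty)$ put
\begin{align*}
P_t^0x(\xi)&=e^{-t}\,\E\big(x(\xi+\Xi_t)\,|\,w\big),\\
P_tx(\xi)&=e^{-t}\,\E\big(x(\xi+\Xi_t)\one_{\{\xi+\Xi>0\text{ on }[0,t]\}}\,|\,w\big),
\end{align*}
and let $P_t^1=P_t^0-P_t$. It\^o's formula, applied up to the exit time, gives \eqref{eq:KV}. So again $F(t)x=AP_tx$.

The function $\Theta(t,\zeta)=e^{pt}\,\E_0\prod_iP_tx(\zeta_i)$ solves $\partial_t\Theta=\mathcal L_p\Theta$ on $\R_+^p$, with Dirichlet conditions and initial value $x^{\otimes p}$. The corresponding function for $P^1_t$ solves the same equation in the open orthant, being a signed sum of solutions with killing on some of the faces. In particular, both random fields are smooth in $\xi$ in mean square. Since $p$ is even, taking difference quotients shows that
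$$\E_0|\partial P_tx(\xi)|^p\le|\partial_1\cdots\partial_p\Theta(t,\xi,\dots,\xi)|,$$
and likewise for $P_t^1$.

\smallskip
{\em Step 1:} Sufficiency.
By the continuity of $\nu_p$, it is enough to prove $({\rm Q}_1)$. Let $a\in(1,\infty)$ satisfy $\frac\nu p+\frac1a>1$. This holds for all $a$ in a neighbourhood of $q$. Given $w$, the variable $\Xi_t$ is Gaussian with variance $(2-\sigma^2)t$. Hence $|P_tx|\lesssim t^{-1/(2a)}\|x\|_a$.

By the Markov property at time $t/2$,
$$|\Theta(t,\zeta)|\lesssim(|\zeta|/\sqrt t)^\nu\big(t^{-1/(2a)}\|x\|_a\big)^p.$$
Interior parabolic estimates at the scale $\xi$ then give
$$\|\partial P_tx(\xi)\|_{L^p(\Omega_0)}\lesssim\xi^{-1}(\xi/\sqrt t)^{\nu/p}\,t^{-1/(2a)}\|x\|_a,\qquad t\ge\xi^2.$$
On the other hand, H\"older's inequality and the Gaussian bound for the probability of hitting $0$ give $\|P^1_tx(\xi)\|_{L^p(\Omega_0)}\lesssim e^{-c\xi^2/t}t^{-1/(2a)}\|x\|_a$. Interior estimates at the scale $\sqrt t$ yield
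$$\|\partial P^1_tx(\xi)\|_{L^p(\Omega_0)}\lesssim t^{-1/2}e^{-c'\xi^2/t}\,t^{-1/(2a)}\|x\|_a,\qquad t<\xi^2.$$
Consequently,
$$\Big(\int_0^1\big\|\partial P_tx(\xi)-\one_{\{t<\xi^2\}}\partial P_t^0x(\xi)\big\|_{L^p(\Omega_0)}^2\,dt\Big)^{1/2}\lesssim\xi^{-1/a}\|x\|_a.$$
The left-hand side is sublinear in $x$ and of weak type $(a,a)$ for $a$ near $q$. By the Marcinkiewicz theorem it is bounded on $L^q$.

The term $\partial P^0_tx$ is controlled by \eqref{eq:annealed} for $\G=\R$, applied to $(1-\partial^2)^{-1}\partial x$. Moreover, $\|P_tx(\xi)\|_{L^p(\Omega_0)}$ is at most $C\HL x(\xi)$ and tends to $0$ as $\xi\downarrow0$. By Minkowski's inequality,
$$\|Px\|_{L^p(\Omega_0;H_0^{1,q}(\R_+;L^2(0,1)))}\lesssim\|x\|_q.$$
This is $({\rm Q}_1)$.

\smallskip
{\em Step 2:} Necessity.
Let $x\ge0$ be nonzero, and let $U\in E_1$ be the homogeneous solution with initial value $x$. We have $|U(t,\xi)|\le\xi^{1-1/q}\|\partial U(t)\|_{L^q(0,\xi)}$. By dominated convergence,
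$$\int_0^1\E_0|U(t,\xi)|^p\,dt=o(\xi^{p(1-1/q)})\quad\text{as }\xi\downarrow0.$$
By Lemma \ref{lem:reverse}, the integrand equals $e^{-pt}\Theta(t,\xi,\dots,\xi)$ for almost all $t$. This is at least $c\,\xi^\nu$ for $t\in[\frac12,1]$. Hence $\nu>p(1-1/q)$.
\end{proof}

\subsection{Discussion}
For $p=2$ the cone is a wedge, and $\nu_2=\pi/\arccos(-\sigma^2/2)>1$. This recovers the variational theory. As $\sigma^2\uparrow2$ the cone increases to a half-space and $\nu_p\to1$. So for every even $p\ge4$, maximal regularity fails for some $\sigma$ which satisfies the classical parabolicity condition, even when $q=2$.

For $q=2$, $p=4$ and $\sigma=1$, the condition $\nu_4>2$ says that four Brownian pursuers capture a Brownian prey in finite expected time. This is a theorem of Ratzkin and Treibergs \cite{RT}, so maximal $L^4$-regularity holds in this case.

Loss of regularity at the boundary is a well-known effect of the noise; see \cite{Fl,Ge}. The existing positive results use weighted spaces \cite{KrL} or compatibility conditions on the noise \cite{Du,Fl}. Theorem \ref{thm:Dir} determines, for even $p$, how much transversal noise is possible without either device.

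\end{document}
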